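\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title{Exact Constants for Estimating Sparse Discrete Distributions\\ Under Local Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the estimation of an $s$-sparse distribution on $k$ symbols to total variation error $\alpha$ under $\eps$-local differential privacy (LDP). For $\eps=O(1)$, Acharya, Kairouz, Liu and Sun found the sample complexity up to a constant factor. We find it up to a factor $1+o(1)$, as $s$ and $k/s$ grow, for private-coin and for interactive protocols. For $\eps\le1$ it is $2s^2\ln(k/s)/(\alpha^2J)$, where $J=\tanh^2(\eps/2)$ for one-bit private-coin protocols, $J=\sinh^2(\eps/2)$ if either longer messages or interaction are allowed, and $J=\frac14\sinh^2\eps$ if both are. Two rounds are optimal among all fully interactive protocols. Public coins alone also lower the constant, but their advantage vanishes as the error and the failure probability tend to zero.
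\end{abstract}

\section{Introduction}
Learning a distribution from locally privatized samples is a basic step in federated data analysis. The domain is often very large, while the symbols that actually occur form a small unknown set. Acharya, Kairouz, Liu and Sun~\cite{AKLS} showed that the number of users then needs to grow only logarithmically with the domain size. Their bounds hold up to constant factors, so they do not tell apart the many mechanisms that have the right order. They also leave open whether longer messages, shared randomness or interaction save users. We address these questions by computing the leading constant.

\subsection{Notations and problem set-up}
Let $\triangle_k$ be the set of distributions on $[k]$, and $\triangle_{k,s}$ those with support size at most $s$. We write $\mathbf 1_x$ for the point mass at $x$ and $U_D$ for the uniform distribution on $D$. Functions of a symbol are extended linearly to distributions, as in $W(y\mid p)=\sum_xp(x)W(y\mid x)$. Each of $n$ users holds an independent sample $X_i$ from an unknown $p\in\triangle_{k,s}$.

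\medskip\noindent\textbf{Protocols.} A channel $W$ with countable output set is $\eps$-LDP if $W(y\mid x)\le e^\eps W(y\mid x')$ for all $x,x',y$. In a \emph{private-coin} protocol, user $i$ passes $X_i$ through a fixed $\eps$-LDP channel $W_i$. In a \emph{public-coin} protocol, the channels may depend on shared randomness.

In an \emph{interactive} protocol, users may speak repeatedly and in an adaptive order. Each message depends on the sender's sample and coins, the public coins and the earlier messages. Given the public coins, the transcript $\Pi$ is a finite string whose law factorizes as
\begin{equation}\label{eq:factor}
\Pr(\Pi=\pi\mid X^n=x^n)=\prod_{i=1}^nf_i(\pi,x_i).
\end{equation}
Privacy means that changing one $x_i$ changes this probability by a factor of at most $e^\eps$. This is the fully interactive model of~\cite{JMNR}. In the \emph{one-bit} version of each model, every user speaks once and sends one bit.

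\medskip\noindent\textbf{Sparse distribution estimation.} The server outputs $\hat p\in\triangle_k$, and \emph{succeeds} if $\dtv(\hat p,p)\le\alpha$. Let $\SC^{\rm priv}$, $\SC^{\rm pub}$ and $\SC^{\rm int}$ be the least $n$ for which a protocol of the given kind succeeds with probability at least $1-\delta$ for every $p\in\triangle_{k,s}$. In~\cite{AKLS}, $\delta=0.1$.

\medskip\noindent\textbf{Asymptotics.} We fix $\delta\in(0,1)$, $\eps_0<\infty$ and $\alpha_0<1$, and take limits along any sequence with
\[
s\to\infty,\qquad k/s\to\infty,\qquad 0<\eps\le\eps_0,\qquad 0<\alpha\le\alpha_0 .
\]
No relation among these parameters is assumed. Put
\[
L=\ln(k/s),\qquad \lambda=e^\eps,\qquad \rho=\tanh(\eps/2),\qquad n_0=s^2L/(\alpha^2\eps^2).
\]
In the proofs, $\eta>0$ is a small constant that is sent to zero after the limit. Implicit constants may depend on $\eps_0,\alpha_0,\delta$ and $\eta$, except that $C$ and the constants in $O(\eta)$ depend only on $\eps_0$. All error terms are uniform over distributions and protocols. The symbols $o_P$ and $O_P$ denote bounds in probability.

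\subsection{Previous results and our contribution}
Theorem 1 of~\cite{AKLS} states that the non-interactive sample complexity is $\Theta(n_0)$, and that a one-bit private-coin protocol has this order. Its proof gives the upper bound $1600\,s^2\log(2k/s)/(\alpha^2\rho^2)$ and a lower bound with an unspecified constant. Our first result gives the exact constant.

\begin{theorem}[Private coins]\label{thm:priv}
\[
\SC^{\rm priv}=(1+o(1))\,\frac{2s^2\ln(k/s)}{\alpha^2\sinh^2(\eps/2)} .
\]
For one-bit protocols the same holds with $\tanh^2(\eps/2)$ in place of $\sinh^2(\eps/2)$.
\end{theorem}

The interactive answer needs some notation. For $m\in[0,1]$, define angles in $(0,\pi/2]$ by
\[
\cos^2\beta=\frac1{\lambda+1},\qquad \sin^2\phi=\cos^2\beta+m\rho,\qquad \psi=\min\{2\beta-\phi,\ \pi/2\}.
\]
Then $\rho=\sin^2\beta-\cos^2\beta$ and $\pi/2-\beta\le\phi\le\beta\le\psi$. Let
\begin{equation}\label{eq:J}
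J_\infty(m)=\frac{\rho^2}{\cos^2\beta\,(\sin\phi+\sin\psi)^2},\qquad
J_1(m)=\frac{\rho^2}{\cos^2(\beta-\phi)} .
\end{equation}
We write $J$ for $J_\infty$ when messages are unrestricted and for $J_1$ when they are single bits. From \eqref{eq:J}, $J(m)=\Theta(\eps^2)$, the function $\ln J$ is $O(1)$-Lipschitz, and $J(m)>J(1)$ for $m<1$. The values at the endpoints are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & $J(1)$ & $J(0)$\\\hline
one bit & $\tanh^2(\eps/2)$ & $\sinh^2(\eps/2)$\\
unrestricted, $\eps\le\ln3$ & $\sinh^2(\eps/2)$ & $\frac14\sinh^2\eps$\\
unrestricted, $\eps\ge\ln3$ & $\sinh^2(\eps/2)$ & $(e^\eps-1)^2/(1+\sqrt{e^\eps+1})^2$
\end{tabular}
\end{center}
Thus Theorem~\ref{thm:priv} says that $\SC^{\rm priv}\sim2s^2L/(\alpha^2J(1))$.

\begin{theorem}[Interaction]\label{thm:int}
For unrestricted and for one-bit messages,
\[
\SC^{\rm int}=(1+o(1))\,2s^2\ln(k/s)\cdot\Gamma,\qquad
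\Gamma:=\max_{0\le m\le1-\alpha}\frac1{(\alpha+m)^2J(m)} .
\]
A two-round protocol in which each user speaks once attains this bound. For every $\alpha$ we have $\Gamma=1/(\alpha^2J(0))$ if $\eps\le2$ (unrestricted) or $\eps\le1.7$ (one bit).
\end{theorem}

Since $\Gamma<1/(\alpha^2J(1))$, interaction lowers the constant for every fixed $\eps$ and $\alpha$. At $\eps=1$, the coefficient of $s^2L/\alpha^2$ is $9.37$ for one-bit private-coin protocols, $7.37$ with either long messages or interaction, and $5.79$ with both. The two lower bounds are strong converses: with a constant fraction fewer users, the worst-case success probability tends to zero.

The gain has a simple source. A symbol about which the channel carries information adds noise to the estimates of the other symbols. After one round, the server can nearly silence the heavy symbols and those it is willing to miss. The quantity $J(m)$ is the precision per user when symbols of total mass $m$ remain active.

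Public coins behave differently, because their value depends on $\delta$.

\begin{theorem}[Public coins]\label{thm:pub}
Fix $\eps>0$.
\begin{enumerate}
\item[(a)] For every $\delta$, $\limsup\SC^{\rm pub}/\SC^{\rm priv}<1$.
\item[(b)] For every $c>0$ there is $d>0$ such that $\liminf\SC^{\rm pub}/\SC^{\rm priv}\ge1-c$ whenever $\alpha,\delta\le d$.
\item[(c)] If messages are unrestricted, $\eps\le2$, $\alpha\le1/2$ and $\delta<1/2$, then $\liminf\SC^{\rm pub}/\SC^{\rm int}>1$.
\end{enumerate}
\end{theorem}

In the range of (c), which includes $\delta=0.1$, the three models are therefore strictly ordered. We do not determine the public-coin constant at fixed $\delta$, nor the constants for bounded $s$ or bounded $k/s$. Our estimators take $\tilde O(nk)$ operations, whereas that of~\cite{AKLS} runs in nearly linear time.

\medskip\noindent\textbf{Organization.} Section~\ref{sec:related} covers related work. Sections~\ref{sec:priv}, \ref{sec:int} and~\ref{sec:pub} prove the three theorems, each with the upper bound first. Three technical lemmas are proved in the appendices.

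\subsection{Related work}\label{sec:related}
Xiong et al.~\cite{Xiong} extended the upper bound of~\cite{AKLS} to $n<k$, to approximate sparsity and to $e^\eps\le s$, up to constant factors. Chen, Kairouz and \"Ozg\"ur~\cite{CKO} improved its bounds under communication constraints. For sparse \emph{mean} estimation, interaction can save a logarithmic factor~\cite{ACST}. Separating frequent from rare items in a first phase has been proposed for private sketches~\cite{sketch}.

Without sparsity, exact constants were found by Ye and Barg~\cite{YB} and, for one-bit messages and squared error, by Nam, Tan and Lee~\cite{NTL}. The two values of $J(1)$ are the large-alphabet limits of their per-coordinate precisions. Those results fix $k$ and let $n$ grow, so the cost of locating a support does not arise. The factor $2\ln(k/s)$ and the use of thresholding come from the sparse Gaussian sequence model~\cite{DJ}.

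Our private-coin channels are known: they are optimized unary encoding~\cite{WBLJ} and the sign-matrix channel of~\cite{Xiong}. The bias correction for the latter follows the idea of the debiased Lasso~\cite{ZZ}. Our interactive channels are staircase mechanisms in the sense of~\cite{KOV}. The lower bounds use the factorization \eqref{eq:factor}, as do~\cite{BGMNW,JMNR}. They also use three standard devices: change of measure, Maurey's sampling argument and an energy increment.

\section{Sparse estimation with private coins}\label{sec:priv}

\subsection{Upper bounds with private coins}
All our estimators end with the following thresholding step, which is analyzed in Appendix~\ref{app:threshold}. No independence across symbols is required.

\begin{lemma}\label{lem:threshold}
Let $n=\Theta(n_0)$. Suppose the server holds a vector $\tilde p=p+\xi+e$ and numbers $\sigma_x=\Theta(1/(\eps\sqrt n))$ such that:
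\begin{enumerate}
\item[(i)] each $\xi_x$ is the average of $n$ independent centered variables of absolute value $O(1/\eps)$, and $\Var\xi_x\le\sigma_x^2$ whenever $p(x)=0$;
\item[(ii)] the $s$ largest values of $|e_x|$ sum to $o_P(\alpha)$.
\end{enumerate}
Put $\tau_x=\sigma_x\sqrt{2L}=\Theta(\alpha/s)$. Obtain $\hat p$ by zeroing the entries with $\tilde p_x\le(1+3\eta)\tau_x$ and normalizing; if no entry remains, output any distribution. Then
\begin{equation}\label{eq:missed}
\dtv(\hat p,p)\le\sum_xp(x)\,\mathbb I\{p(x)\le(1+4\eta)\tau_x\}+o_P(\alpha).
\end{equation}
\end{lemma}

It suffices to meet these conditions with $\sigma_x^2=1/(nJ(1))$. The sum in \eqref{eq:missed} is then at most $(1+4\eta)s\sqrt{2L/(nJ(1))}$, so $\lceil(1+5\eta)^2\,2s^2L/(\alpha^2J(1))\rceil$ users succeed with probability $1-o(1)$.

\medskip\noindent\textbf{Unrestricted messages.} A user with sample $X$ sends independent bits $b_1,\dots,b_k$, where $b_X$ has mean $1/2$ and the others have mean $1/(\lambda+1)$. This channel is $\eps$-LDP. The statistic $(2/\rho)(b_x-1/(\lambda+1))$ has mean $p(x)$. If $p(x)=0$, its variance is $4\lambda/(\lambda-1)^2=1/J_\infty(1)$. Its average over the users is the required $\tilde p_x$, with $e=0$.

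\medskip\noindent\textbf{One-bit messages.} By the restricted isometry property of random sign matrices~\cite[Theorem 9.2]{FR}, there is $A\in\{\pm1\}^{n\times k}$ with the following property. For $G=A^\top A/n$, every principal submatrix of $G-I$ of order at most $3s$ has operator norm at most $d=O(\sqrt{sL/n})=O(\alpha/\sqrt s)$. Fix such an $A$.

User $i$ sends $Y_i=A_{i,X_i}$ with probability $\lambda/(\lambda+1)$, and the opposite sign otherwise. Then
\[
g:=A^\top Y/(n\rho)=Gp+\xi,
\]
where $\xi$ satisfies (i) with $\sigma^2=1/(n\rho^2)=1/(nJ_1(1))$. Let $p^\circ$ be an $s$-sparse vector nearest to $g$ in $\ell_2$, and set
\[
\tilde p=g-(G-I)p^\circ=p+\xi+e,\qquad e=(G-I)(p-p^\circ).
\]
We check (ii). Hoeffding's inequality gives $\E\sum_x(\xi_x^2-2L\sigma^2)_+\le4s\sigma^2$. Hence $\max_{|T|\le2s}\norm{\xi_T}_2^2=O_P(sL\sigma^2)=o_P(1)$. The choice of $p^\circ$ gives $\norm{p^\circ-p}_2^2\le2\langle g-p,p^\circ-p\rangle$, so
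\[
\norm{p^\circ-p}_2\le2d+2\max_{|T|\le2s}\norm{\xi_T}_2=o_P(1).
\]
For every $T$ of size $s$ we conclude that $\norm{e_T}_1\le\sqrt s\,d\,\norm{p-p^\circ}_2=o_P(\alpha)$.

\subsection{Lower bound with private coins}\label{sec:lower}
We first set up tools that apply to all three models. For a channel $W$ and distributions $c,p$, let
\[
Q_W(c,p)=\sum_y\frac{\Var_{x\sim c}W(y\mid x)}{W(y\mid p)} .
\]
A variable in $[a,\lambda a]$ with mean $u$ has variance at most $(u-a)(\lambda a-u)$. The next lemma bounds this product, and is proved in Appendix~\ref{app:channel}.

\begin{lemma}\label{lem:channel}
For each $m\in[0,1]$ there is $\kappa=\kappa(m)\in[1,\pi]$, with $\kappa(0)>1$, such that for all $a>0$ and $u,z\in[a,\lambda a]$,
\begin{equation}\label{eq:dual}
\frac{(u-a)(\lambda a-u)}{J_\infty(m)}\le\big(\kappa u+(1-\kappa)z\big)\big(mu+(1-m)z\big)-(\kappa-1)(1-m)(z-a)(\lambda a-z).
\end{equation}
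If $W$ is $\eps$-LDP and $p\ge mc$ coordinatewise, then $Q_W(c,p)\le J_\infty(m)$. If in addition $W$ has binary output, then $Q_W(c,p)\le J_1(m)$.
\end{lemma}

\noindent\textbf{The prior.} Let $D\subseteq[k]$ have size $\Omega(k)$, and let $\gamma\le1$ satisfy $\gamma=\Theta(\alpha)$. Put $N=s-\lfloor\sqrt s\rfloor$ and $\tau=\gamma/N$. Draw $Z_1,\dots,Z_N$ independently from $U_D$. Let $q$ be a random distribution on at most $\sqrt s$ symbols, independent of the $Z_j$. Set
\begin{equation}\label{eq:prior}
p=(1-\gamma)q+\tau\sum_{j=1}^N\mathbf 1_{Z_j}\in\triangle_{k,s}.
\end{equation}
Let $\Lambda=\{x:\hat p(x)\ge\eta\tau\}$ if this set has at most $2s/\eta$ elements, and $\Lambda=\emptyset$ otherwise. Call the index $j$ \emph{found} if $Z_j\in\Lambda$.

On success, at most $\alpha/(\eta\tau)$ symbols outside the support have $\hat p(x)\ge\eta\tau$. We always take $\gamma\ge\alpha$, so the size limit is then met. Each index that is not found contributes at least $(1-\eta)\tau$ to $\dtv(\hat p,p)=\sum_x(p(x)-\hat p(x))_+$, even if some $Z_j$ coincide. Therefore
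\begin{equation}\label{eq:found}
\text{success implies}\qquad \tau\cdot\#\{\text{found indices}\}\ge\gamma-\frac{\alpha}{1-\eta}.
\end{equation}

Fix the public coins, and let $R_i(x)=f_i(\Pi,x)/f_i(\Pi,p)$. By privacy, $R_i$ takes its values in an interval $[a_i,\lambda a_i]$. Since $R_i(p)=1$, we have $|R_i(x)-1|\le\lambda-1$. Summing \eqref{eq:factor} over transcripts shows that, given $q$ and the $Z_j$,
\begin{equation}\label{eq:orth}
\E R_i(x)=1,\qquad \E[R_i(x)R_{i'}(x')]=1\quad(i\ne i').
\end{equation}
So different users are uncorrelated, even under full interaction. For $F\subseteq[N]$, put
\[
c_F=\frac1{|F|}\sum_{j\in F}\mathbf 1_{Z_j},\qquad
V(F)=\frac1n\sum_{i=1}^n\Var_{x\sim c_F}R_i(x),\qquad H=\frac{2L}{n\tau^2}.
\]
The main lemma applies to sets $F$ that depend on the transcript.

\begin{lemma}\label{lem:main}
Fix $\zeta>0$ and let $n=\Theta(n_0)$. For any interactive protocol, with probability $1-o(1)$, every set $F$ of at least $\zeta N$ found indices satisfies $V(F)\ge(1-4\eta)H$. If each user speaks once, through possibly adaptive channels $W_1,\dots,W_n$, then with probability $1-o(1)$ every such $F$ also satisfies $\frac1n\sum_iQ_{W_i}(c_F,p)\ge(1-5\eta)H$.
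\end{lemma}

\noindent\textbf{Fixed channels.} Suppose now that $W_1,\dots,W_n$ are fixed. Let $\mu(i,y)=W_i(y\mid1)/n$ and $w_x(i,y)=W_i(y\mid x)/W_i(y\mid1)\in[1/\lambda,\lambda]$. Norms of these functions are taken in $L^2(\mu)$. Define
\[
Q(c,p)=\frac1n\sum_iQ_{W_i}(c,p)=\E_\mu\frac{\Var_{x\sim c}w_x}{w_p},\qquad
\chi_P(x)=\E_\mu\frac{(w_x-w_P)^2}{w_P}.
\]
Lemma~\ref{lem:channel} gives $Q(c,c)\le J(1)$. Directly from the definitions,
\begin{equation}\label{eq:Q}
\E_{x\sim c}\chi_P(x)=Q(c,P)+\E_\mu\frac{(w_c-w_P)^2}{w_P},\qquad
|Q(c,p)-Q(c,P)|\le C\eps^2\norm{w_p-w_P}.
\end{equation}
Call a pair $(P,D)$ \emph{hard} if $\chi_P(x)\le(1+\eta)J(1)$ for all but an $\eta$ fraction of the symbols in $D$.

\begin{lemma}\label{lem:hard}
Let $\gamma=\alpha/((1-\eta)(1-3\eta))$ and $n=\lfloor(1-C\eta)\,2s^2L/(\alpha^2J(1))\rfloor$, with $C$ large enough. If $(P,D)$ is hard and $|D|=\Omega(k)$, then under \eqref{eq:prior},
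\[
\Pr\big(\text{success and }\norm{w_p-w_P}\le\eta\big)=o(1).
\]
\end{lemma}

\begin{lemma}\label{lem:regular}
For any fixed channels there is a set $D$ of size $\Omega(k)$ such that $(U_D,D)$ is hard.
\end{lemma}

Take $D$ from Lemma~\ref{lem:regular}, and let $q$ be the empirical distribution of $\lfloor\sqrt s\rfloor$ independent draws from $U_D$. Then $\E\norm{w_p-w_{U_D}}^2=O(1/\sqrt s)$. By Lemma~\ref{lem:hard}, the success probability is $o(1)$. A protocol with fewer users can be padded with idle ones, so this completes the proof of Theorem~\ref{thm:priv}. It remains to prove the last three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Write $R(x)=(R_i(x))_{i\le n}$ and $\norm{r}_n^2=\frac1n\sum_ir_i^2$. Note that $H=\Theta(\eps^2)$.

\emph{Step 1: one index.} Fix $j$, and let $c$ be a distribution determined by $(Z_l)_{l\ne j}$. We claim that
\begin{equation}\label{eq:one}
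\Pr\big(j\text{ is found and }\norm{R(Z_j)-R(c)}_n^2\le(1-\eta)H\big)=o(1).
\end{equation}
The distribution $p'=p+\tau(c-\mathbf 1_{Z_j})$ does not depend on $Z_j$. If the samples were drawn from $p'$, then $j$ would be found with probability at most $2s/(\eta|D|)=O(e^{-L})$.

Put $\Delta_i=R_i(c)-R_i(Z_j)$. The likelihood ratio of the transcript under $p'$ against $p$ is $\prod_i(1+\tau\Delta_i)$. Since $\tau\Delta_i=o(1)$ uniformly, its logarithm is at least
\[
\tau\sum_i\Delta_i-\big(\tfrac12+o(1)\big)\tau^2\sum_i\Delta_i^2 .
\]
By \eqref{eq:orth}, under $p$ the first term has mean zero and variance $O(n\tau^2\eps^2)=O(L)$. So it exceeds $-\eta L/4$ with probability $1-o(1)$. When it does and the event in \eqref{eq:one} holds, the ratio is at least $e^{-(1-\eta/2)L}$. The probability in \eqref{eq:one} is thus at most $o(1)+e^{(1-\eta/2)L}O(e^{-L})=o(1)$.

\emph{Step 2: all sets.} Draw anchors $l_1,\dots,l_t$ uniformly from $[N]$, independently of each other and of everything else. Here $t$ is a large constant depending on $\eta$ and $\zeta$. For nonempty $A\subseteq[t]$, let $c^A=|A|^{-1}\sum_{a\in A}\mathbf 1_{Z_{l_a}}$. Call $j$ \emph{exceptional} if it is found and $\norm{R(Z_j)-R(c^A)}_n^2\le(1-\eta)H$ for some $A$. We apply \eqref{eq:one} to the indices that are not anchors. This shows that the expected number of exceptional indices is at most $t+2^to(N)=o(N)$.

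Suppose that some set $F$ of at least $\zeta N$ found indices has $V(F)<(1-4\eta)H$. Choose one without looking at the anchors, and let $A=\{a:l_a\in F\}$. For large $t$, we have $|A|\ge4/\eta$ with probability at least $3/4$. Given $A$, the anchors it indexes are independent and uniform on $F$, so $\E\norm{R(c^A)-R(c_F)}_n^2=V(F)/|A|$. Hence, with probability at least $1/2$ over the anchors,
\[
\frac1{|F|}\sum_{j\in F}\norm{R(Z_j)-R(c^A)}_n^2=V(F)+\norm{R(c^A)-R(c_F)}_n^2\le(1+\eta)V(F)\le(1-3\eta)H .
\]
In that case Markov's inequality gives at least $2\eta\zeta N$ exceptional indices. So such a set $F$ exists with probability $o(1)$.

\emph{Step 3: users who speak once.} Label the users in speaking order. Then $R_i(x)=W_i(Y_i\mid x)/W_i(Y_i\mid p)$, where $Y_i$ has law $W_i(\cdot\mid p)$ given the past. Let
\[
M_{jl}=\norm{R(Z_j)-R(Z_l)}_n^2-\frac1n\sum_i\sum_y\frac{(W_i(y\mid Z_j)-W_i(y\mid Z_l))^2}{W_i(y\mid p)} .
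\]
This is an average of martingale differences of size $O(\eps^2)$, so $\E|M_{jl}|=O(\eps^2/\sqrt n)$. For all $F$ of size at least $\zeta N$ at once,
\[
\Big|V(F)-\frac1n\sum_iQ_{W_i}(c_F,p)\Big|=\frac{|\sum_{j,l\in F}M_{jl}|}{2|F|^2}\le\frac{\sum_{j,l\le N}|M_{jl}|}{2\zeta^2N^2}=o_P(H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
By \eqref{eq:found}, success yields at least $3\eta N$ found indices. With probability $1-o(1)$, at most $2\eta N$ indices have $\chi_P(Z_j)>(1+\eta)J(1)$. Removing them leaves a set $F$ of at least $\eta N$ found indices. If $\norm{w_p-w_P}\le\eta$, then \eqref{eq:Q} gives $Q(c_F,p)\le(1+O(\eta))J(1)$. On the other hand, $H\ge(1-O(\eta))J(1)/(1-C\eta)$. For large $C$ we get $Q(c_F,p)<(1-5\eta)H$, which has probability $o(1)$ by Lemma~\ref{lem:main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Write $w_B$ for $w_{U_B}$. For a small constant $\omega>0$, let $D$ maximize
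\[
\norm{w_D-1}^2+\omega\eps^2\ln(|D|/k)
\]
over nonempty sets. The first term is $O(\eps^2)$, so comparison with $[k]$ gives $|D|\ge ke^{-O(1/\omega)}$.

Let $B\subseteq D$ have relative size $\theta\ge\eta$. If $\theta<1$, maximality gives
\begin{align*}
\theta\norm{w_B-w_D}^2&\le\theta\norm{w_B-1}^2+(1-\theta)\norm{w_{D\setminus B}-1}^2-\norm{w_D-1}^2\\
&\le\omega\eps^2\Big(\theta\ln\frac1\theta+(1-\theta)\ln\frac1{1-\theta}\Big)\le\omega\eps^2 .
\end{align*}
So $\norm{w_B-w_D}^2\le\omega\eps^2/\eta$, and this also holds if $\theta=1$. Take $\omega$ small in terms of $\eta$. Then \eqref{eq:Q} and $Q(U_B,U_B)\le J(1)$ show that the average of $\chi_{U_D}$ over $B$ is at most $(1+\eta)J(1)$. Hence the symbols where $\chi_{U_D}$ exceeds this value form less than an $\eta$ fraction of $D$.
\end{proof}

\section{Sparse estimation with interaction}\label{sec:int}

\subsection{Upper bounds with interaction}
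We use a channel in which each symbol $x$ has an \emph{activity} $v_x\in[0,1]$. It is constructed in Appendix~\ref{app:channel}.

\begin{lemma}\label{lem:design}
For every $m\in[0,1]$ and $v\in[0,1]^k$ there is an $\eps$-LDP channel with the following property. For each $x$ with $v_x>0$, there is a statistic $T_x$ of the output such that $|T_x|=O(1/(\eps v_x))$ and, under any input distribution $p$, $\E T_x=p(x)$ and
\[
\Var T_x\le\frac{1+(\lambda-1)\,|\langle p,v\rangle-m|}{v_xJ(m)}\qquad\text{if }p(x)=0 .
\]
For $J=J_1$, the channel can be implemented with public coins and a one-bit message.
\end{lemma}

Let $n=\lceil(1+C\eta)\,2s^2L\Gamma\rceil=\Theta(n_0)$ and $M=\lceil L^{1/4}\rceil$. The protocol has $\lceil n/M\rceil=o(n)$ users in the first round and $n$ in the second.

\medskip\noindent\textbf{Round 1.} Draw a uniformly random map $h:[k]\to[Ms]$, and let $q$ be the law of the bucket $h(X)$. The users apply Lemma~\ref{lem:design} to $h(X_i)$, with $m=1$ and all activities equal to one. The averaged statistics estimate $q$ with expected $\ell_1$ error
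\[
O\big(Ms\sqrt{M/n}/\eps\big)=O\big(M^{3/2}\alpha/\sqrt L\big)=o(\alpha).
\]
Let $\hat q$ be an $s$-sparse distribution nearest to this estimate in $\ell_1$, which at most doubles the error. In expectation, at most $s/M$ support symbols share a bucket with another support symbol. We may therefore condition on an outcome in which $\norm{\hat q-q}_1=o(\alpha)$ and only $o(s)$ support symbols collide.

\medskip\noindent\textbf{Choosing the activities.} Sort the buckets by decreasing $\hat q$, and let $B$ be the shortest prefix with $\hat q(B)\ge1-\alpha$. Put
\[
\tau=\frac{\alpha}{s-|B|+1},\qquad m=\tau(|B|-1).
\]
The last bucket of $B$ and those after it have total mass above $\alpha$, and at most $s-|B|+1$ of them have positive mass. Hence $\hat q(b)\ge\tau$ for all $b\in B$. It follows that $m\le1-\alpha$. We also have $s\tau=\alpha+m$. Define
\[
v_x=\begin{cases}\max\{\eta,\ \tau/\hat q(h(x))\},&h(x)\in B,\\ \eta,&\text{otherwise.}\end{cases}
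\]
The activity depends only on the bucket, and its mean under $\hat q$ lies in $[\tau|B|,\tau|B|+\eta]$. Since $\tau\le1/s$, we get $|\langle p,v\rangle-m|\le\eta+o(1)\le2\eta$.

\medskip\noindent\textbf{Round 2.} The remaining users apply Lemma~\ref{lem:design} with this $m$ and $v$. The server averages the statistics and applies Lemma~\ref{lem:threshold} with $e=0$ and $\sigma_x^2=(1+2\lambda\eta)/(nv_xJ(m))$. By the definition of $\Gamma$, we have $n\ge(1+C\eta)\,2L/(\tau^2J(m))$. So for large $C$ and $h(x)\in B$,
\[
(1+4\eta)\tau_x\le(1-\eta)\tau/\sqrt{v_x}\le(1-\eta)\,\hat q(h(x)).
\]
We split the sum in \eqref{eq:missed} into three parts.
\begin{itemize}
\item Symbols hashed outside $B$ have total mass at most $\alpha+o(\alpha)$.
\item Colliding symbols contribute $o(s)\cdot O(\alpha/s)=o(\alpha)$.
\item Any other contributing symbol is alone in a bucket $b\in B$, and $p(x)=q(b)\le(1-\eta)\hat q(b)$. These symbols contribute at most $\norm{\hat q-q}_1/\eta=o(\alpha)$.
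\end{itemize}
Thus $\dtv(\hat p,p)\le\alpha+o_P(\alpha)$. Finally, run the protocol with $(1-\eta)\alpha$ in place of $\alpha$. Since $\ln J$ is Lipschitz, this changes $\Gamma$ by a factor $1+O(\eta)$, and the upper bound in Theorem~\ref{thm:int} follows.

\subsection{Lower bound with interaction}
Since $J=\Theta(\eps^2)$, any maximizer in the definition of $\Gamma$ is $O(\alpha)$. Move one to the nearest point $m$ of $[\eta\alpha,\,1-\alpha/(1-\eta)]$, which shifts it by $O(\eta)\alpha$. Put $\gamma=m+\alpha/(1-\eta)\le1$. Then $1/(\gamma^2J(m))\ge(1-O(\eta))\Gamma$.

Use the prior \eqref{eq:prior} with this $\gamma$, $D=[k]$ and $q=\mathbf 1_1$. Let $n=\lfloor(1-C\eta)\,2s^2L\Gamma\rfloor$. For large $C$,
\begin{equation}\label{eq:H}
(1-5\eta)H\ge(1+\eta)J(m).
\end{equation}
By \eqref{eq:found}, on success there is a set $F$ of exactly $\lfloor m/\tau\rfloor=\Omega(N)$ found indices. Let $m'=\tau|F|=m-o(1)$, and write $p=m'c_F+(1-m')p'$ for a distribution $p'$.

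For one-bit protocols, Lemma~\ref{lem:channel} gives $Q_{W_i}(c_F,p)\le J_1(m')$ for every $i$. By \eqref{eq:H} and Lemma~\ref{lem:main}, success has probability $o(1)$.

For unrestricted protocols, let $u_i=R_i(c_F)$ and $z_i=R_i(p')$, and let $\bar u,\bar z$ be their averages over $i$. Both $u_i$ and $z_i$ lie in $[a_i,\lambda a_i]$, and $m'u_i+(1-m')z_i=1$. So \eqref{eq:dual} gives
\[
V(F)\le J_\infty(m')\big(\kappa\bar u+(1-\kappa)\bar z\big).
\]
Although $F$ depends on the transcript, \eqref{eq:orth} shows that
\[
|\bar u-1|\le\frac1{|F|}\sum_{j=1}^N\Big|\frac1n\sum_iR_i(Z_j)-1\Big|=O_P(n^{-1/2}).
\]
Also $|\bar z-1|=\frac{m'}{1-m'}|\bar u-1|$, where $m'=O(\alpha)$ and $1-m'\ge\alpha$. Hence $V(F)\le(1+o_P(1))J_\infty(m)$. By \eqref{eq:H} and Lemma~\ref{lem:main}, success again has probability $o(1)$.

\medskip\noindent\textbf{Evaluating $\Gamma$.} If $J(m)^{-1/2}\le(1+bm)J(0)^{-1/2}$ for all $m$, and $\alpha b\le1$, then the maximum is at $m=0$. The function
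\[
\cos(\beta-\phi)=\cos\beta\sqrt{\sin^2\beta-m\rho}+\sin\beta\sqrt{\cos^2\beta+m\rho}
\]
is concave in $m$, and its tangent at zero gives $b=\sinh^2(\eps/2)$ for $J_1$. For $\lambda\le3$ we have $\psi=2\beta-\phi$ and $J_\infty=\cosh^2(\eps/2)J_1$, so the same $b$ works. For $\lambda\ge3$ we have $\sin\phi+\sin\psi\le1+\sqrt{\cos^2\beta+m\rho}$, with equality at $m=0$. The tangent now gives $b=(\lambda-1)/(2+2\sqrt{\lambda+1})$. In the ranges of $\eps$ stated in Theorem~\ref{thm:int}, these values of $b$ are at most one. This completes its proof.

\section{Sparse estimation with public coins}\label{sec:pub}
In this section $\eps$ is fixed.

\subsection{Upper bound with public coins}
We prove Theorem~\ref{thm:pub}(a). Choose $\theta\in(0,1)$ so small that $J':=J(0)/(1+2\lambda\theta/\delta)>J(1)$. Draw the activities $v_x\in\{0,1\}$ publicly and independently, with mean $\theta$. By Markov's inequality, $\langle p,v\rangle\le2\theta/\delta$ with probability at least $1-\delta/2$.

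A $\theta$ fraction of the users apply Lemma~\ref{lem:design} with $m=0$ and these activities. The others apply it with $m=1$ and all activities equal to one. If $v_x=0$, the server estimates $p(x)$ from the second group. If $v_x=1$, it combines the two groups, with weights inversely proportional to their variance bounds. On the event above, Lemma~\ref{lem:threshold} applies with
\[
\frac1{n\sigma_x^2}=(1-\theta)J(1)+\theta v_xJ'-o(1).
\]
Let $\tau_*=\sqrt{2L/(nJ(1))}$, and let $\tau^{(v)}$ be the value of $\tau_x$ when $v_x=v$. There is $c>0$, independent of $\eta$, such that
\[
\max\{\tau^{(1)},\ (1-\theta)\tau^{(0)}\}\le(1-c)\tau_* .
\]
Over the choice of $v$, each term of the sum in \eqref{eq:missed} therefore has mean at most $(1+4\eta)(1-c)\tau_*$. At most $s$ terms can be nonzero. They are independent and of size $O(\alpha/s)$, so their sum is within $o_P(\alpha)$ of its mean.

Take $n=\lceil(1-c)\,2s^2L/(\alpha^2J(1))\rceil$. The mean is then at most $(1+4\eta)\sqrt{1-c}\,\alpha$. For small $\eta$, the protocol succeeds with probability at least $1-\delta/2-o(1)$.

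\subsection{Lower bounds with public coins}
The prior may no longer depend on the channels. We use the notation for fixed channels from Section~\ref{sec:lower}, with $D=[k]$ and $U=U_{[k]}$.

\begin{proof}[Proof of Theorem~\ref{thm:pub}(b)]
Take $n$ and $\gamma$ from Lemma~\ref{lem:hard}. Let $q$ be the empirical distribution of $t$ independent draws from $U$, where $t$ is a large constant depending only on $\eta$ and $\eps$.

Fix the public coins, and let $\mathcal C=\{P\in\triangle_k:P\le U/\eta\}$. The function $\chi_P$ is continuous in $P$. By Kakutani's fixed point theorem, some $P\in\mathcal C$ maximizes the linear function $P'\mapsto\E_{x\sim P'}\chi_P(x)$ over $\mathcal C$. The maximum is $Q(P,P)\le J(1)$. Since $\mathcal C$ contains $U_B$ whenever $|B|\ge\eta k$, fewer than $\eta k$ symbols have $\chi_P(x)>J(1)$. So $(P,[k])$ is hard.

If the $t$ draws came from $P$, then $\norm{w_q-w_P}\le\eta/2$ would hold with probability at least $1/2$. Since $U\ge\eta P$, it holds under our prior with probability at least $\eta^t/2$. Moreover, $\norm{w_p-w_q}\le\lambda\gamma\le\eta/2$ when $\alpha$ is small. By Lemma~\ref{lem:hard}, the protocol fails with probability at least $\eta^t/2-o(1)$, for every value of the public coins. This exceeds $\delta$ when $\delta$ is small.
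\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pub}(c)]
Apply \eqref{eq:dual} with $m=0$, $u=W_i(y\mid c)$ and $z=W_i(y\mid U)$. Divide by $z$, sum over $y$ and average over $i$. For any fixed channels and any distribution $c$, this gives
\begin{equation}\label{eq:tradeoff}
\frac{Q(c,U)}{J_\infty(0)}+(\kappa(0)-1)\,Q(U,U)\le1 .
\end{equation}
Let $n=\SC^{\rm pub}$, which is $\Theta(n_0)$ by Theorems~\ref{thm:priv} and~\ref{thm:int}, and let $H_0=2s^2L/(n\alpha^2)$. Let $q$ be the empirical distribution of $\lfloor\sqrt s\rfloor$ independent draws from $U$, so that $\norm{w_p-w_U}=o_P(1)$. Consider the two priors with $\gamma=\alpha/((1-\eta)(1-3\eta))$ and $\gamma=2\alpha$. For some value of the public coins, the two success probabilities sum to at least $2-2\delta$. Each is then at least $1-2\delta>0$. Fix this value.

For the first prior, \eqref{eq:found}, Lemma~\ref{lem:main} and \eqref{eq:Q} yield a distribution $c$ with $Q(c,U)\ge(1-O(\eta))H_0$. For the second prior, $H=(1-o(1))H_0/4$, and success gives a set $F$ of at least $N/3$ found indices. So with probability bounded away from zero,
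\[
(1-O(\eta))\frac{H_0}4\le Q(c_F,U)\le\frac3N\sum_{j=1}^N\chi_U(Z_j)=3Q(U,U)+o(1).
\]
Substituting both bounds in \eqref{eq:tradeoff} gives
\[
n\ge(1-O(\eta))\,\frac{2s^2L}{\alpha^2}\Big(\frac1{J_\infty(0)}+\frac{\kappa(0)-1}{12}\Big).
\]
Since $\kappa(0)>1$, the claim follows from Theorem~\ref{thm:int}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:threshold}}\label{app:threshold}
Let $S$ be the support of $p$, and let $\bar p$ be the thresholded vector. Normalization moves all its entries in the same direction, so
\[
\dtv(\hat p,p)\le\max\Big\{\sum_x(p(x)-\bar p_x)_+,\ \sum_x(\bar p_x-p(x))_+\Big\}.
\]
We have $\E\sum_{x\in S}|\xi_x|=O(s/(\eps\sqrt n))=O(\alpha/\sqrt L)$. With (ii), this gives $\sum_{x\in S}|\tilde p_x-p(x)|=o_P(\alpha)$. If a symbol with $p(x)>(1+4\eta)\tau_x$ is zeroed, then $p(x)\le(5/\eta)|\tilde p_x-p(x)|$. Hence the first sum obeys \eqref{eq:missed}, and $S$ contributes $o_P(\alpha)$ to the second.

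For $x\notin S$,
\[
\bar p_x\le\frac4\eta\Big[(\xi_x-(1+\eta)\tau_x)_++(|e_x|-\eta\tau_x)_+\Big].
\]
By (ii), with probability $1-o(1)$ only the $s$ largest $|e_x|$ can exceed $\eta\tau_x$. So the terms involving $e$ sum to $o_P(\alpha)$.

For the other terms, let $t=(1+\eta)\tau_x/\sigma_x^2$. Each independent summand of $t\xi_x$ has size $O(t/(n\eps))=O(\eps\alpha/s)=o(1)$. Therefore $\E e^{t\xi_x}\le\exp((1+o(1))t^2\sigma_x^2/2)$, and
\[
\E(\xi_x-(1+\eta)\tau_x)_+\le t^{-1}\E e^{t(\xi_x-(1+\eta)\tau_x)}\le\sigma_xe^{-(1-o(1))(1+\eta)^2L}\le\sigma_x\,s/k .
\]
The sum of these bounds over $x\notin S$ is $O(\alpha/\sqrt L)=o(\alpha)$. \qed

\section{Proof of Lemma~\ref{lem:channel} and Lemma~\ref{lem:design}}\label{app:channel}
For $A,A'>0$, $B,B'\ge0$ and $\theta\in[0,1]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\big((1-\theta)A^2+\theta B^2\big)\big((1-\theta)A'^2+\theta B'^2\big)\ge\theta(1-\theta)(AB'+A'B)^2 .
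\end{equation}
Equality holds at $\theta=AA'/(AA'+BB')\in(0,1]$.

\begin{proof}[Proof of Lemma~\ref{lem:channel}]
Define $\kappa$ by $\sin^2\psi=\cos^2\beta+\kappa\rho$. Since $\psi\ge\beta$, with strict inequality for $m<1$, we have $\kappa\ge1$ and $\kappa(0)>1$. Also
\[
\kappa\rho\le\psi-(\pi/2-\beta)\le4\beta-\pi\le\pi\sin(2\beta-\pi/2)=\pi\rho .
\]

By homogeneity, take $a=\cos^2\beta$, so that $\lambda a=\sin^2\beta=a+\rho$. The right side of \eqref{eq:dual} is affine in $z$, so it suffices to check the two endpoints.

If $z=a$, write $u=a+\theta\rho$. The left side is $\theta(1-\theta)\cos^2\beta\,(\sin\phi+\sin\psi)^2$. The right side is
\[
\big((1-\theta)\cos^2\beta+\theta\sin^2\psi\big)\big((1-\theta)\cos^2\beta+\theta\sin^2\phi\big),
\]
and \eqref{eq:cs} applies.

If $z=\lambda a$, write $u=\lambda a-\theta\rho$. The left side is unchanged, and the right side is
\[
\big((1-\theta)\sin^2\beta+\theta\cos^2\psi\big)\big((1-\theta)\sin^2\beta+\theta\cos^2\phi\big)\ge\theta(1-\theta)\sin^2\beta\,(\cos\phi+\cos\psi)^2 .
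\]
This is enough, because
\begin{equation}\label{eq:tan}
\frac{\sin\phi+\sin\psi}{\cos\phi+\cos\psi}=\tan\frac{\phi+\psi}2\le\tan\beta .
\end{equation}

Now write $p=mc+(1-m)p'$ for a distribution $p'$. Apply \eqref{eq:dual} with $a=\min_xW(y\mid x)$, $u=W(y\mid c)$ and $z=W(y\mid p')$. The $y$th term of $Q_W(c,p)$ is at most $J_\infty(m)(\kappa u+(1-\kappa)z)$, and these bounds sum to $J_\infty(m)$.

Finally, let $W$ have binary output. Then $Q_W(c,p)=\Var_{x\sim c}W(1\mid x)/(r(1-r))$, where $r=W(1\mid p)$. We may assume that $W(1\mid\cdot)$ is not constant. Let $g$ be the affine map that sends $\cos^2\beta$ and $\sin^2\beta$ to its minimum and maximum, and let $b$ be the slope of $g$. The privacy constraints for the two outputs say that $g(0)\ge0$ and $g(1)\le1$. Hence $g(t)(1-g(t))\ge b^2t(1-t)$ on $[0,1]$. Replacing $W(1\mid x)$ by its preimage under $g$ therefore does not decrease $Q_W$, and we may assume $W(1\mid x)\in[\cos^2\beta,\sin^2\beta]$.

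Let $u=W(1\mid c)$ and $z=W(1\mid p')$, so that $r=mu+(1-m)z$. Since $r(1-r)$ is concave in $z$, it is smallest at an endpoint. By symmetry, take $z=\cos^2\beta$ and $u=z+\theta\rho$. The variance is at most $\rho^2\theta(1-\theta)$, and \eqref{eq:cs} gives
\begin{equation}\label{eq:bit}
r(1-r)=\big((1-\theta)\cos^2\beta+\theta\sin^2\phi\big)\big((1-\theta)\sin^2\beta+\theta\cos^2\phi\big)\ge\theta(1-\theta)\cos^2(\beta-\phi).
\end{equation}
Thus $Q_W(c,p)\le J_1(m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
We first find $a_y>0$ and $u_y,z_y\in[a_y,\lambda a_y]$, for $y=1,2$, such that
\begin{equation}\label{eq:design}
u_1+u_2=z_1+z_2=1,\qquad \sum_{y}\frac{(u_y-a_y)(\lambda a_y-u_y)}{\mu_y}=J(m),\qquad \mu_y:=mu_y+(1-m)z_y .
\end{equation}

For $J_\infty$, we use the equality cases of \eqref{eq:dual}. Equality holds at $z=a$ for some $u>z$, by \eqref{eq:cs}. It also holds at $z=\lambda a$ for some $u<z$. Indeed, if $\psi=2\beta-\phi$ then \eqref{eq:tan} is an equality, and if $\psi=\pi/2$ then both sides vanish at $\theta=1$. The ratio $u/z$ is above one in the first triple $(a,u,z)$ and below one in the second. So the triples can be scaled by positive factors to make $u_1+u_2=z_1+z_2=1$. Dividing each equality by $\mu_y$ and adding gives \eqref{eq:design}.

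For $J_1$, take $a_1=a_2=z_1=\cos^2\beta$ and $u_1=z_1+\theta\rho$, where $\theta\in(0,1)$ gives equality in \eqref{eq:bit}. Set $u_2=1-u_1$ and $z_2=1-z_1$.

\emph{The channel.} Let $g_y(x)=v_xu_y+(1-v_x)z_y$. Let $\nu_y$ be the law of a vector $r\in\{a_y,\lambda a_y\}^k$ with independent coordinates of means $g_y(x)$. Define
\[
W(y,r\mid x)=\nu_y(r)\,r_x .
\]
Its total mass is $g_1(x)+g_2(x)=1$, and it is $\eps$-LDP.

Let $V_y(x)=(g_y(x)-a_y)(\lambda a_y-g_y(x))$ be the variance of $r_x$ under $\nu_y$. By concavity and \eqref{eq:design}, $I_x:=\sum_yV_y(x)/\mu_y\ge v_xJ(m)$. Put
\[
T_x=\frac{r_x-g_y(x)}{\mu_yI_x}.
\]
Since $\mu_y\ge a_y$, we have $|T_x|\le(\lambda-1)/I_x$. On input $x$, the mean of $T_x$ is $\sum_yV_y(x)/(\mu_yI_x)=1$. On any other input, $r_x$ has its $\nu_y$ law given $y$, so the mean is zero.

Under $p$, the label $y$ has probability
\[
\mu_y+(\langle p,v\rangle-m)(u_y-z_y)\le\mu_y\big(1+(\lambda-1)|\langle p,v\rangle-m|\big).
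\]
If $p(x)=0$, then $\Var T_x=\sum_y\Pr(y)V_y(x)/(\mu_yI_x)^2$, and the stated bound follows.

\emph{One bit.} For $J_1$ we have $\lambda a_y=1-a_y$ and $g_2=1-g_1$. So $\nu_2$ is the law of $1-r$ when $r\sim\nu_1$. Draw $r\sim\nu_1$ from the public coins, afresh for each user. A user holding $x$ sends $y=1$ with probability $r_x$, and $y=2$ otherwise. This is $\eps$-LDP for every $r$. The server records $(1,r)$ or $(2,1-r)$ accordingly, and this record has law $W(\cdot\mid x)$.
\end{proof}

\end{document}
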